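\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\KL}{\mathbb{KL}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{Sharp Variance Bounds for Independent Metropolis\\ with Control Variates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
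\maketitle

\begin{abstract}
Suppose that $\E_\pi[F]$ is estimated by an independent Metropolis sampler with proposal $q$ and the control variates of Liu, Dellaportas and Titsias. For bounded importance weights and $F$ with four moments, they bounded the asymptotic variance in terms of $\KL(q\Vert\pi)$. We determine this variance up to an additive error lying between $0$ and $2\chi^2(\pi\Vert q)\Var_\pi(F)$, and we show that both endpoints are optimal. The weights may be unbounded, and our moment condition is necessary for the variance to be finite. We also find the order of the variance for every individual $F$, up to factors that depend only on the acceptance rate. For bounded weights we obtain the optimal KL bound: its order is exact over the whole range of parameters, and its constant is exact as the divergence tends to zero. Without control of the weights, no KL threshold guarantees an improvement on i.i.d.\ sampling.

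\smallskip
\noindent\textbf{MSC2020 subject classifications:} Primary 65C05, 60J22; secondary 65C40.
\end{abstract}

\section{Introduction}

\subsection{The general problem}
Let $\pi$ and $q$ be probability densities on $\X\subset\mathbb R^d$, and write $w_x=\pi(x)/q(x)$ and $w^\star=\sup_x w_x$. From a state $X_i$, the independent Metropolis sampler draws $Y_i\sim q$ and moves there with probability $\alpha(X_i,Y_i)$, where $\alpha(x,y)=\min(1,w_y/w_x)$. We denote its transition kernel by $P$. When $\E_q[F]$ is known, Liu, Dellaportas and Titsias \cite{LDT} estimate $\E_\pi[F]$ by
\begin{equation}\label{imcv}
\mu_{n,IMCV}=\frac1n\sum_{i=1}^n\Big[F(X_i)+\alpha(X_i,Y_i)\{F(Y_i)-F(X_i)\}-\{F(Y_i)-\E_q[F]\}\Big].
\end{equation}
Let $\sigma^2_{IMCV}=\lim_n n\Var(\mu_{n,IMCV})$, computed at stationarity. It vanishes when $q=\pi$. The problem is to describe how it grows as $q$ moves away from $\pi$, and in particular to decide when it is below the i.i.d.\ variance $\sigma_F^2=\Var_\pi(F)$.

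The main result of \cite{LDT}, their Theorem 2.3, gives for $1<w^\star<\infty$
\begin{equation}\label{old}
\sigma^2_{IMCV}\le 4(1+2w^\star)\{1+\Lambda(w^\star)\}^{1/2}\,C_2^{1/2}\,\KL(q\Vert\pi)^{1/2}.
\end{equation}
Here $C_2=\max\{\E_\pi[F^4],\E_q[F^4]\}$ and $\Lambda(b)=(b\log b-b+1)/(b-1-\log b)\ge1$. The bound does not apply, for instance, to a Gaussian target and a Gaussian proposal with the correct covariance and a slightly wrong mean, because then $w^\star=\infty$.

\subsection{Outline of the results}
Put $f=F-\E_\pi[F]$ and $\chi^2=\chi^2(\pi\Vert q)=\E_q[(w-1)^2]$, and define
\begin{equation}\label{V}
V(s)=\begin{cases}(s-1)^2,&0\le s\le1,\\ (s-1)^2(2-1/s),&s\ge1,\end{cases}
\qquad\quad
\sigma_V^2=\E_q[V(w)f^2]-(\E_q[f])^2 .
\end{equation}
Our main result, Theorem \ref{main}, is that
\[
0\;\le\;\sigma^2_{IMCV}-\sigma_V^2\;\le\;2\chi^2\sigma_F^2 .
\]
The constants $0$ and $2$ are optimal, and no other function can replace $V$. Theorem \ref{order} complements this with multiplicative bounds, which remain informative when $\chi^2\sigma_F^2$ dominates or is infinite. Theorem \ref{kl} returns to the setting of \eqref{old} and identifies the best possible bound of that form.

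The proof of Theorem \ref{main} starts from the Poisson equation of the chain. We eliminate its solution by completing a square in two different ways. With suitable test functions, both bounds then reduce to inequalities between quadratic forms in the two variables $f(x)$ and $f(y)$.

\subsection{Related work}
The closest work is \cite{LDT}, from which we take the estimator and its expression as $\E_q[F]$ plus a rejection term. Its supplement also gives a version of \eqref{old} with exponent $1-1/k$ when $F$ has $2k\ge4$ moments. The sequel \cite{LTD} extends the construction to transformed samplers. It proves central limit theorems and computes the variance when the transformation is exact, and it models the loss due to rejections heuristically. We know of no earlier improvement of \eqref{old}.

Control variates built from the proposals of this sampler go back to Atchad\'e and Perron \cite{AP}. Without its last term, \eqref{imcv} is the waste-recycling estimator, whose variance Delmas and Jourdain \cite{DJ} expressed through the solution of the Poisson equation. Our starting identity \eqref{var} is of the same type.

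For the plain ergodic average, the spectrum of $P$ was found by Liu \cite{Liu}, and variance comparisons were given by Tan \cite{Tan}. Deligiannidis and Lee \cite{DL} characterised the functions with finite asymptotic variance and showed that this variance is at least that of self-normalised importance sampling. Their minorisation of the jump chain is closely related to our inequality \eqref{poinc}. Bias under unbounded weights is studied in \cite{DJKW}. We also use the martingale approximation of Kipnis and Varadhan \cite{KV}, and the classical idea of bounding an energy by flows on one side and test functions on the other \cite{DS}.

\subsection{Outline of the paper}
Section 2 states the results and illustrates them with Gaussian examples. Section 3 compares \eqref{imcv} with importance sampling, and Section 4 is a short discussion. All proofs are in the Supplementary Material after the references.

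\section{Variance bounds for independent Metropolis with control variates}

\subsection{A two-sided bound}
We use two assumptions. The first only ensures that the sampler, the estimator and $\sigma_F^2$ are well defined.

\begin{assumption}[A1]
$q>0$ wherever $\pi>0$, $\E_\pi[F^2]<\infty$ and $\E_q|F|<\infty$.
\end{assumption}
\begin{assumption}[A2]
$\E_q[(w-1)^2f^2]<\infty$.
\end{assumption}

The second cannot be weakened.

\begin{proposition}\label{clt}(Proof in Section \ref{pclt})
Under (A1), the limit $\sigma^2_{IMCV}$ exists in $[0,\infty]$, and it is finite if and only if (A2) holds. In that case $\sqrt n\{\mu_{n,IMCV}-\E_\pi[F]\}$ converges in distribution to $\mathcal N(0,\sigma^2_{IMCV})$ from every initial state $x$ with $\pi(x)>0$.
\end{proposition}

\begin{theorem}\label{main}(Proof in Section \ref{pmain})
Under (A1) and (A2), $\sigma^2_{IMCV}\ge\sigma_V^2$. If also $\chi^2<\infty$, then
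\begin{equation}\label{two}
\sigma_V^2\;\le\;\sigma^2_{IMCV}\;\le\;\sigma_V^2+2\chi^2\sigma_F^2 .
\end{equation}
These bounds are optimal, even among problems with $w$ and $F$ bounded:
\begin{enumerate}
\item The ratio $(\sigma^2_{IMCV}-\sigma_V^2)/(\chi^2\sigma_F^2)$ has infimum $0$ and supremum $2$.
\item If $V$ is replaced in the definition of $\sigma_V^2$ by any other function on $[0,\infty)$, then $|\sigma^2_{IMCV}-\sigma_V^2|$ is not bounded by any constant multiple of $\chi^2\sigma_F^2$.
\end{enumerate}
\end{theorem}

Thus \eqref{imcv} improves on i.i.d.\ sampling if $\sigma_V^2<(1-2\chi^2)\sigma_F^2$, and only if $\sigma_V^2<\sigma_F^2$. For bounded functions the upper bound takes a simple form.

\begin{corollary}\label{bdd}(Proof in Section \ref{pmain})
Assume (A1). If $F$ takes values in $[0,1]$, then $\sigma^2_{IMCV}\le2\chi^2(\pi\Vert q)$. The constant $2$ is optimal.
\end{corollary}

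\subsection{The order of the variance for each function}
Let $H^2=\E_q[(\sqrt w-1)^2]$ be the squared Hellinger distance, and let $\bar\alpha=\E_{\pi\otimes q}[\alpha]$ be the stationary acceptance rate. Recall that $H^2\le\KL(q\Vert\pi)$. Also $\bar\alpha\ge(1-H)^2$ when $H\le1$, by \eqref{acc} below.

\begin{theorem}\label{order}(Proof in Section \ref{porder})
Assume (A1) and let $\cD=\E_q[(w-1)^2f^2]+H^2\sigma_F^2$. Then
\[
\frac{\bar\alpha}{50}\,\cD\;\le\;\sigma^2_{IMCV}\;\le\;\frac{52}{\bar\alpha}\,\cD .
\]
\end{theorem}

Corollary 3.1 of \cite{LDT} shows that the variance tends to zero along proposals that converge in KL divergence, provided the weights and fourth moments are uniformly bounded. Theorem \ref{order} replaces these conditions by a necessary and sufficient one.

\begin{corollary}\label{seq}(Proof in Section \ref{porder})
Fix $\pi$ and $F$ with $0<\sigma_F^2<\infty$.
\begin{enumerate}
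\item Along any sequence of proposals satisfying (A1) with $\KL(q\Vert\pi)\to0$, we have $\sigma^2_{IMCV}\to0$ if and only if $\E_q[(w-1)^2f^2]\to0$.
\item There is a sequence of proposals, each with $w^\star<\infty$, along which $\KL(q\Vert\pi)+\KL(\pi\Vert q)\to0$ and $\sigma^2_{IMCV}\to\infty$.
\end{enumerate}
\end{corollary}

\subsection{The optimal bound in KL divergence}
By Corollary \ref{seq}, a bound in KL divergence must also involve the size of the weights. For $1\le k\le\infty$ let $\Vert F\Vert_{2k}$ be the larger of the norms of $F$ in $L^{2k}(\pi)$ and $L^{2k}(q)$. For $b>1$ and $\epsilon>0$ define the worst-case variance
\[
S_k(b,\epsilon)=\sup\big\{\sigma^2_{IMCV}:\ w^\star\le b,\ \KL(q\Vert\pi)\le\epsilon,\ \Vert F\Vert_{2k}\le1\big\},
\]
where the supremum is over $\pi$, $q$ and $F$. Let $\phi(s)=s-1-\log s$. For $1<k<\infty$ let $G_k=V^k/\phi^{k-1}$, extended continuously by $G_k(0)=G_k(1)=0$, and put
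\[
A_k(b)=\sup\big\{\E[G_k(T)]^{1/k}:\ T\text{ is a random variable in }[0,b]\text{ with }\E[T]\le1\big\}.
\]

\begin{theorem}\label{kl}(Proof in Section \ref{pkl})
Let $b>1$ and $\epsilon>0$.
\begin{enumerate}
\item (Order) For $1\le k\le\infty$ and $t=\min(\epsilon,1-1/b)$,
\[
\tfrac18\,b\,t^{1-1/k}\;\le\;S_k(b,\epsilon)\;\le\;8\,b\,(2t)^{1-1/k}.
\]
\item (Constant) For $1<k<\infty$,
\[
S_k(b,\epsilon)\le\Big(\sqrt{A_k(b)\,\epsilon^{1-1/k}}+2\sqrt{b\epsilon}\Big)^2
\qquad\text{and}\qquad
\lim_{\epsilon\downarrow0}\frac{S_k(b,\epsilon)}{\epsilon^{1-1/k}}=A_k(b).
\]
Moreover, $A_k(b)\sim2b$ as $b\to\infty$.
\end{enumerate}
\end{theorem}

The setting of \eqref{old} is $k=2$. Part 1 gives
\[
\sigma^2_{IMCV}\le8\sqrt2\,w^\star\,C_2^{1/2}\min\{\KL(q\Vert\pi),\,1-1/w^\star\}^{1/2},
\]
which is smaller than \eqref{old} for every $w^\star>1$. Part 2 shows that, for small divergence, the correct coefficient of $C_2^{1/2}\KL(q\Vert\pi)^{1/2}$ is $A_2(w^\star)$. For large $w^\star$ this is asymptotically $2w^\star$, against $8w^\star\sqrt{\log w^\star}$ in \eqref{old}. As $w^\star\downarrow1$ it tends to $\max_{[0,1]}G_2^{1/2}\approx0.71$, against $12\sqrt2\approx17$.

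\subsection{Illustrations}
Take $\pi=\mathcal N(0,1)$, $q=\mathcal N(0,u)$ and $F(x)=x$, the first example of \cite{LDT}. Here $C_2\ge3$, so \eqref{old} can certify $\sigma^2_{IMCV}\le\sigma_F^2$ only if $u>1$ and $\KL(q\Vert\pi)\le1/864$. This forces $1<u<1.07$. For $u>1/2$ we have $\E_q[f]=0$ and
\[
I(u):=\E_q[(w-1)^2f^2]=\frac{u^2}{(2u-1)^{3/2}}+u-2,\qquad \chi^2=\frac{u}{(2u-1)^{1/2}}-1 .
\]
Both functions decrease on $(1/2,1]$ and increase on $[1,\infty)$, and \eqref{two} gives $I(u)\le\sigma^2_{IMCV}\le2I(u)+2\chi^2$. Hence the estimator is better than i.i.d.\ sampling for $0.75\le u\le1.6$, and worse for $u\le0.66$ and for $u\ge2.3$. Its asymptotic variance is infinite for $u\le1/2$.

Next take $\pi=\mathcal N(0,I_d)$, $q=\mathcal N(\mu,I_d)$ with $\mu\ne0$, and $F(x)=x_1$. Then $w^\star=\infty$ and $\chi^2=e^{|\mu|^2}-1$, and \eqref{two} gives
\[
\chi^2+\mu_1^2(1+\chi^2)\le\sigma^2_{IMCV}\le4\chi^2+\mu_1^2(3+2\chi^2).
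\]
The estimator improves on i.i.d.\ sampling whenever $\KL(q\Vert\pi)=|\mu|^2/2\le0.06$, in any dimension.

\section{Connection with an importance sampling estimator}
The self-normalised importance sampling estimator with the same control variate is
\[
\mu_{n,ISCV}=\frac{\sum_{i}w_{Y_i}F(Y_i)}{\sum_iw_{Y_i}}-\frac1n\sum_{i}\{F(Y_i)-\E_q[F]\}.
\]
Under (A1) and (A2), Slutsky's lemma shows that it satisfies a central limit theorem with variance $\sigma^2_{ISCV}=\Var_q\{(w-1)f\}$. Since $\E_q[(w-1)f]=-\E_q[f]$, Theorem \ref{main} reads
\[
0\;\le\;\sigma^2_{IMCV}-\sigma^2_{ISCV}-\E_q\Big[\frac{(w-1)^3}{w}f^2;\ w>1\Big]\;\le\;2\chi^2\sigma_F^2 .
\]
In particular $\sigma^2_{IMCV}\ge\sigma^2_{ISCV}$. The ordering proved in \cite{DL} for the plain estimators therefore persists when these control variates are added. The experiments in \cite{LDT} that favour the Metropolis estimator use fitted coefficients and finite samples, and this statement does not cover them.

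\section{Discussion}
The results show which features of the proposal determine the variance. A region where $q$ exceeds $\pi$ contributes $(w-1)^2f^2$ per unit of proposal mass, exactly as in importance sampling. A region where $q$ is too small contributes up to twice that amount. The interaction between regions costs at most $2\chi^2\sigma_F^2$. This suggests monitoring $\E_q[V(w)f^2]$ alongside $\KL(q\Vert\pi)$ when the proposal is adapted.

We have not found the exact value of $S_k(b,\epsilon)$ at a fixed $\epsilon>0$, and the constants in Theorem \ref{order} are not optimised. We have treated fixed proposals and the default coefficients in \eqref{imcv} only.

\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\LARGE Supplementary Material}\end{center}

\section{Proofs of the results in the main paper}

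\subsection{Preliminary lemmas}
For a pair $(x,y)$ write
\[
M=w_x\vee w_y,\qquad m=w_x\wedge w_y,\qquad r=1-m/M,\qquad \Delta h=h(x)-h(y).
\]
Pairs with $M=0$ contribute nothing below, and for them we read $r$ and $m^2/M$ as zero. For a symmetric function $G$ put
\[
\av{G}=\frac12\iint G(x,y)\,q(x)q(y)\,dx\,dy .
\]
Since $\pi(x)q(y)\alpha(x,y)=m\,q(x)q(y)$, the Dirichlet form of $P$ is $\cE(g,h)=\av{m\,\Delta g\,\Delta h}$.

Let $\delta=1-\E_q[w\wedge1]<1$ be the total variation distance between $\pi$ and $q$, so that $\delta\le H$. We have
\begin{equation}\label{mb}
m\ge(w_x\wedge1)(w_y\wedge1),\qquad \int m\,q(y)\,dy\le w_x\wedge1 .
\end{equation}
As $\bar\alpha=2\av{m}$, it follows that
\begin{equation}\label{acc}
(1-\delta)^2\le\bar\alpha\le1-\delta .
\end{equation}
Under (A1), assumption (A2) is equivalent to $f,\,wf\in L^2(q)$, because $\E_q[wf^2]=\sigma_F^2<\infty$. Let $\cH$ be the $L^2$ space of the measure $(w_x\wedge1)q(x)\,dx$. It contains $L^2(q)$.

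\begin{lemma}\label{poisson}
Assume (A1) and (A2). For $h\in\cH$,
\begin{equation}\label{poinc}
(1-\delta)\min_{c\in\mathbb R}\E_q[(w\wedge1)(h-c)^2]\le\cE(h,h)\le2\E_q[(w\wedge1)h^2].
\end{equation}
There is $p\in\cH$ with $p-Pp=Pf$ $\pi$-a.e., and for all $h\in\cH$,
\begin{equation}\label{weak}
\cE(p,h)=\E_\pi[fh]-\cE(f,h)=\E_\pi[h\,Pf].
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{mb} gives the left side of \eqref{poinc}. The second, with $(\Delta h)^2\le2h(x)^2+2h(y)^2$, gives the right side. Thus $\cH$ modulo constants is a Hilbert space under $\cE$.

The functional $h\mapsto\E_\pi[fh]=\E_q[(w\wedge1)\,h\,(w\vee1)f]$ is bounded on $\cH$ and vanishes on constants. By the Riesz theorem it equals $\cE(g,\cdot)$ for some $g\in\cH$. Take $p=g-f$. For all $h,h'\in\cH$, symmetry gives $\cE(h',h)=\E_\pi[h(h'-Ph')]$, and the integrals converge absolutely by \eqref{mb} and Cauchy--Schwarz. This yields \eqref{weak}, and hence $p-Pp=Pf$.
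\end{proof}

The next lemma is the algebraic core of Theorem \ref{main}. Put
\[
\theta(s)=\frac{|s-1|}{s\vee1},\qquad\Gamma(s)=\frac{(s-1)^2}{s\vee1},\qquad\text{so that}\qquad V(s)=2(s-1)^2-\Gamma(s).
\]
Our two test functions, and their residuals, are
\begin{align*}
h_1&=\theta(w)f, & \omega&=r\Delta f-\Delta h_1,\\
h_2&=2(w-1)_+f-h_1, & \omega'&=(2M-2-r)\Delta f-\Delta h_2 .
\end{align*}
Define also
\begin{align*}
\ell(x,y)&=\Gamma(w_x)f(x)\Big[\big\{w_y+(w_y-1)\I(w_x>1)\big\}f(x)-2w_yf(y)\Big],\\
Q&=\big\{M(m-1)^2+m^2(M-1)^2/M\big\}(\Delta f)^2-\ell(x,y)-\ell(y,x),\\
W&=2w_x(w_y-1)^2f(x)^2+2w_y(w_x-1)^2f(y)^2,\\
K&=j(w_x)\,j(w_y)\,J(m),
\end{align*}
where $j(s)=(s-1)(s\wedge1)$, $J(s)=1$ for $s\le1$, and $J(s)=2s-2+1/s$ for $s\ge1$.

\begin{lemma}\label{pair}
For every pair $(x,y)$,
\[
\frac m2\,\omega^2\;\le\;Q\;\le\;W-\frac m2\,\omega'^2-2Kf(x)f(y).
\]
\end{lemma}

\begin{proof}
All terms are symmetric, so assume $w_x=M>0$ and $w_y=m$. Write $f_1=f(x)$ and $f_2=f(y)$. Let $R=W-Q-\frac m2\omega'^2-2Kf_1f_2$. We must show that $Q\ge\frac m2\omega^2$ and $R\ge0$. Each identity below is obtained by expanding the definitions.

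\medskip\noindent\emph{Case 1: $m\le1\le M$.} Put $\xi=(1-m)f_1$ and $\zeta=m(M-1)f_2$. Then
\[
\omega=(\xi-\zeta)/M,\qquad Q=M\xi^2+\Gamma(M)(\xi+mf_2)^2=M\{\xi^2+(\xi-\omega)^2\}.
\]
Hence $Q\ge M\omega^2/2\ge m\omega^2/2$. Next, $\omega'=-2(M-1)f_2-\omega$, $W=2M\xi^2+2m(M-1)^2f_2^2$ and $Kf_1f_2=-\xi\zeta$. Therefore
\[
R=(2-1/M)\xi^2+\zeta^2/M-\frac m2\omega^2 .
\]
This is nonnegative, because $\frac m2\omega^2\le(\xi^2+\zeta^2)/M$ and $M\ge1$.

\medskip\noindent\emph{Case 2: $m\le M\le1$.} Put $u=m/M=1-r$, $t=1-M$, $\zeta=utf_2$ and $c_0=1-u/2>0$. Then $1-m=r+ut$ and
\[
\omega=(r-t)f_1+\zeta,\qquad Q/M=\{(r+ut)^2-urt^2\}f_1^2+2rt\,f_1\zeta+\zeta^2 .
\]
So $(Q-\frac m2\omega^2)/M=c_0\zeta^2+2c_1\zeta f_1+c_2f_1^2$, where
\[
c_1=c_0t-ur/2,\qquad c_2=c_0r^2+3urt+(2u^2-3u/2)t^2 .
\]
The determinant of this form is
\[
c_0c_2-c_1^2=r\{r^2+4c_0ut-c_0(2u+1)t^2\}.
\]
For fixed $u$ the expression in braces is concave in $t$. It equals $r^2$ at $t=0$ and $u/2$ at $t=1$. So it is nonnegative on $[0,1]$, and $Q\ge\frac m2\omega^2$.

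Next, $\omega'=-2t(f_1-f_2)-\omega$, $W/M=2(r+ut)^2f_1^2+2ut^2f_2^2$ and $Kf_1f_2/M=M(1-m)\zeta f_1$. Therefore
\[
R/M=c_0\zeta^2+2\{c_3-M(1-m)\}\zeta f_1+c_4f_1^2,
\]
where $c_3=c_0r+ut/2$ and $c_4=c_0r^2+urt+ut^2/2$. Since $0\le M(1-m)\le r+ut\le2c_3$, the expression in braces has modulus at most $c_3$. Also $c_0c_4-c_3^2=urt^2/2\ge0$. Hence $R\ge0$.

\medskip\noindent\emph{Case 3: $1\le m\le M$.} Put
\[
\xi=(m-1)f_1,\qquad u_1=\xi-\Gamma(m)f_2,\qquad u_2=\xi-mf_2,\qquad z=\frac{f_2}m=\frac{u_1-u_2}{2m-1},
\]
and let $U=u_1^2+\theta(M)^2u_2^2$. Then
\[
Q=MU-(M-m)(m-1)^2z^2,\qquad
\omega=-\frac{u_2}M-z=-\frac1{2m-1}\Big(u_1+\frac{2m-1-M}{M}u_2\Big).
\]
Since $m-1\le m\,\theta(M)$, we have $(m-1)|z|\le\max\{|u_1|,\theta(M)|u_2|\}\le\sqrt U$. Since $|2m-1-M|\le M-1$, we have $|\omega|\le|u_1|+\theta(M)|u_2|\le\sqrt{2U}$. Hence $Q\ge mU\ge\frac m2\omega^2$.

Next, $\omega'=-2(M-m)f_2-\omega$, $W=2M\xi^2+2m(M-1)^2f_2^2$ and $Kf_1f_2=(M-1)J(m)\xi f_2$. Therefore
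\[
R=(2-1/M)\xi^2+2(m-1)(r-1/m)\xi f_2+c_5f_2^2-\frac m2\omega^2,
\]
where
\begin{align*}
c_5&=M(2m^2-3+2/m)-2m^3-m+2-1/m+(2m^3-m^2)/M\\
&=V(m)+2r(m-1)^2(m+1)+Mr^2(2m^2-3+2/m).
\end{align*}
We can also write $-\omega=\{\xi/M-\theta(m)f_2\}+rf_2$, so $\frac m2\omega^2\le m\{\xi/M-\theta(m)f_2\}^2+mr^2f_2^2$. This gives
\[
R\ge\Big(2-\frac1M-\frac m{M^2}\Big)\xi^2+2r\Gamma(m)\xi f_2+\{c_5-\Gamma(m)-mr^2\}f_2^2 .
\]
The first coefficient is at least $2-2/M\ge r$. Since $V\ge\Gamma$ and $2m^2-3+2/m\ge1$, the last coefficient is at least $2r(m-1)^2(m+1)\ge r\Gamma(m)^2$. Hence $R\ge r\{\xi+\Gamma(m)f_2\}^2\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}\label{pclt}
The centred summand of \eqref{imcv} is
\[
\psi(x,y)=\E_q[f]+\{1-\alpha(x,y)\}\Delta f,
\]
and $\int\psi(x,y)q(y)\,dy=Pf(x)$.

\emph{Suppose that (A2) holds.} Let $p$ be as in Lemma \ref{poisson}. At stationarity the variables
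\[
d_i=\psi(X_i,Y_i)+p(X_{i+1})-p(X_i)
\]
are martingale differences. They are square integrable, since $\E[\{p(X_2)-p(X_1)\}^2]=2\cE(p,p)$. Moreover,
\[
\sum_{i=1}^n\psi(X_i,Y_i)=\sum_{i=1}^nd_i+p(X_1)-p(X_{n+1}).
\]
For bounded $h$, reversibility and the inequality $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$ give
\[
\E[\{h(X_{n+1})-h(X_1)\}^2]=2\E_\pi[h(h-P^nh)]\le2n\,\cE(h,h).
\]
Truncation and Fatou's lemma extend the resulting bound to all $h\in\cH$. By \eqref{poinc}, $p$ is the sum of a bounded function and a function $h$ with $\cE(h,h)$ arbitrarily small. Thus $\E[\{p(X_{n+1})-p(X_1)\}^2]=o(n)$, and $\sigma^2_{IMCV}=\E[d_1^2]<\infty$.

We record this variance for later use. By antisymmetry $\E_{\pi\otimes q}[\alpha\Delta p]=0$, so $\E_{\pi\otimes q}[\psi\alpha\Delta p]=\av{mr\Delta f\Delta p}$. Expanding $\E[d_1^2]$ gives
\begin{equation}\label{var}
\sigma^2_{IMCV}=v+2\av{m\,\Delta p\,(\Delta p-r\Delta f)},\qquad
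v:=\E_{\pi\otimes q}[\psi^2]=\av{Mr^2(\Delta f)^2}-(\E_q[f])^2 .
\end{equation}

For the central limit theorem, run two chains from states of positive weight with the same proposals and acceptance uniforms, as in \cite{Liu,DJKW}. They coincide from the first time the chain of larger weight accepts, and this time is almost surely finite. Hence the stationary chain is ergodic, and changing the initial state changes the partial sums by an almost surely bounded amount. Stationary ergodic square-integrable martingale differences satisfy the central limit theorem \cite{Bil}, and the claim follows.

\emph{Suppose that (A2) fails.} We have
\[
\psi(X_i,Y_i)=\E[f(X_{i+1})\mid X_i,Y_i]-\{f(Y_i)-\E_q[f]\},
\]
and the first term is square integrable. If $f\notin L^2(q)$, the estimator therefore has infinite variance for every $n$. Otherwise $wf\notin L^2(q)$. Theorem 2 of \cite{DL} states that, for centred $f\in L^2(\pi)$, the limit of $n^{-1}\Var\{\sum_{i\le n}f(X_i)\}$, which exists by reversibility, is finite if and only if $wf\in L^2(q)$. So this limit is infinite. The variables $\psi(X_i,Y_i)-f(X_{i+1})$ are square-integrable martingale differences, so their sum has variance $O(n)$. Hence $\sigma^2_{IMCV}=\infty$. \qed

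\subsection{Proofs of Theorem \ref{main} and Corollary \ref{bdd}}\label{pmain}
Define
\begin{align*}
\kappa&=Mr^2+2m(M-1)(M-1-r)=2m(M-1)^2+M(m-1)^2-m^2(M-1)^2/M,\\
\nu(x,y)&=2(w_x-1)^2w_yf(x)\{f(x)-2f(y)\}-\ell(x,y),
\end{align*}
and let $N=\nu(x,y)+\nu(y,x)$. The definitions, together with $\E_q[w]=1$ and $\E_q[wf]=0$, give
\begin{equation}\label{split}
\kappa\,(\Delta f)^2=N+W-Q,\qquad\int\nu(x,y)q(y)\,dy=V(w_x)f(x)^2 .
\end{equation}
By (A2), $h_1$ and $h_2$ belong to $L^2(q)\subset\cH$.

\medskip\noindent\emph{Upper bound.} Assume $\chi^2<\infty$. Then $\ell$, $\nu$, $W$ and $m(M-1)^2(\Delta f)^2$ are integrable under $q\otimes q$, and $\cH\subset L^1(\pi)$ by Cauchy--Schwarz. Since $Mm=w_xw_y$, we have $\av{Mm\,\Delta f\Delta h}=\E_\pi[fh]$ for $h\in\cH$. So \eqref{weak} says that $D=(M-1)\Delta f-\Delta p$ satisfies
\begin{equation}\label{orth}
\av{m\,D\,\Delta h}=0\qquad\text{for all }h\in\cH .
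\end{equation}
Use this with $h=p$ and $h=h_1$. Together with \eqref{var}, it gives
\[
\av{\kappa(\Delta f)^2+\tfrac m2\omega^2}-\sigma^2_{IMCV}-(\E_q[f])^2
=\av{m(2D^2-2Dr\Delta f+\tfrac12\omega^2)}
=\tfrac12\av{m(2D-\omega)^2}\ge0 .
\]
By \eqref{split} and the first inequality of Lemma \ref{pair},
\[
\sigma^2_{IMCV}+(\E_q[f])^2\le\av{N+W}=\E_q[V(w)f^2]+2\chi^2\sigma_F^2 .
\]

\medskip\noindent\emph{Lower bound.} Here $\chi^2$ may be infinite. Expanding $(2\Delta p-r\Delta f-\Delta h_2)^2\ge0$ gives
\[
2\Delta p(\Delta p-r\Delta f)\ge(2\Delta p-r\Delta f)\Delta h_2-\tfrac12(\Delta h_2)^2-\tfrac12r^2(\Delta f)^2 .
\]
Insert this in \eqref{var} and use \eqref{weak} with $h=h_2$. We obtain
\begin{equation}\label{low}
\sigma^2_{IMCV}+(\E_q[f])^2\ge\av{\Theta}+2\E_\pi[fh_2],
\end{equation}
where $\Theta$ is the integrable function
\[
\Theta=(M-\tfrac m2)r^2(\Delta f)^2-m(2+r)\Delta f\Delta h_2-\tfrac m2(\Delta h_2)^2
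=\kappa(\Delta f)^2-\tfrac m2\omega'^2-2Mm\,\Delta f\Delta h_2 .
\]
By \eqref{split} and the second inequality of Lemma \ref{pair},
\begin{equation}\label{Theta}
\Theta\ge\tilde\nu(x,y)+\tilde\nu(y,x)+2Kf(x)f(y),\qquad
\tilde\nu(x,y):=\nu(x,y)-2w_xw_yh_2(x)\Delta f .
\end{equation}
Since $V(w)f=(w-1)h_2$, the terms of $\tilde\nu$ that contain $f(y)$ add up to $2h_2(x)w_yf(y)$. The other terms are bounded in modulus by a constant times $(1+w_x^2)f(x)^2(1+w_y)$. So $\tilde\nu$ is integrable under $q\otimes q$. By \eqref{split} its integral is $\E_q[V(w)f^2]-2\E_\pi[fh_2]$.

Also $|K|\le2w_xw_y\sqrt{(w_x\vee1)(w_y\vee1)}$, and $\E_q[w|f|\sqrt{w\vee1}]<\infty$ by Cauchy--Schwarz. Thus Fubini's theorem applies and gives
\[
\av{2Kf(x)f(y)}=\big(\E_q[j(w)f]\big)^2+\int_1^\infty J'(s)\,\big(\E_q[j(w)f;\,w>s]\big)^2\,ds\ge0,
\]
because $J'(s)=2-s^{-2}>0$ for $s>1$. Integrating \eqref{Theta} and substituting in \eqref{low} proves $\sigma^2_{IMCV}\ge\sigma_V^2$.

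\medskip\noindent\emph{Optimality.} In the examples here and in Section \ref{pkl}, $q$ is uniform on $(0,1)$ and $\pi=w$ is a step function. By ``$F=\pm c$ on a set'' we mean that $F=c$ on one half of the set and $F=-c$ on the other. Where $F$ is not specified, it is zero.

Let $w$ take two values $0<a<1<b$. Then $q(w=b)=(1-a)/(b-a)$ and $\chi^2=(b-1)(1-a)$. If $F$ is constant on $\{w=a\}$, then $D=\Delta\{(b-1)f-p\}$, so $D=0$ by \eqref{orth}. Hence \eqref{var} becomes
\[
\sigma^2_{IMCV}=\av{\kappa(\Delta f)^2}-(\E_q[f])^2 .
\]
First take $F=\I(w=b)$, fix $a$ and let $b\to\infty$. Then $\pi(w=b)\to1-a$, and
\begin{equation}\label{ex}
\sigma^2_{IMCV}\sim2a(1-a)b,\qquad\sigma_V^2\sim2a^2(1-a)b,\qquad\chi^2\sigma_F^2\sim a(1-a)^2b .
\end{equation}
So the ratio in part 1 tends to $2$. Next take $F=\pm1$ on $\{w=b\}$. Then
\[
\sigma^2_{IMCV}=\E_q[f^2]\,\{V(b)+(2-1/b)\chi^2\},\qquad\sigma_F^2=b\,\E_q[f^2].
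\]
The ratio is now $(2b-1)/b^2$, which tends to $0$.

For part 2, fix $s\ge0$. Let $w=s$ on a set of $q$-mass $t$, let $w$ be constant elsewhere, and let $F=\pm1$ on that set. As $t\to0$ we have $\chi^2\sigma_F^2=O(t^2)$, so $\sigma^2_{IMCV}=tV(s)+O(t^2)$ by \eqref{two}. With $\tilde V$ in place of $V$, the main term is $t\tilde V(s)$. An error of order $\chi^2\sigma_F^2$ therefore forces $\tilde V(s)=V(s)$. \qed

\begin{proof}[Proof of Corollary \ref{bdd}]
We may assume $\chi^2<\infty$. Replacing $F$ by $1-F$ if necessary, assume also $\mu=\E_\pi[F]\le1/2$. Then $f^2\le(1-\mu)^2$ and $\sigma_F^2\le\mu(1-\mu)$. Since $V(s)\le2(s-1)^2$, \eqref{two} gives $\sigma^2_{IMCV}\le2(1-\mu)\chi^2$. In example \eqref{ex}, $\sigma^2_{IMCV}/\chi^2\to2a$, and $a$ can be arbitrarily close to $1$.
\end{proof}

\subsection{Proofs of Theorem \ref{order} and Corollary \ref{seq}}\label{porder}
If (A2) fails, $\cD$ and $\sigma^2_{IMCV}$ are both infinite. So assume (A2). Put $Z=(w-1)f$, $\Vert Z\Vert^2=\E_q[Z^2]$ and $e=\cE(p,p)$. We use twice the elementary bounds
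\begin{equation}\label{hell}
(\Delta\sqrt w)^2\le Mr^2\le4(\Delta\sqrt w)^2 .
\end{equation}

\noindent\emph{Upper bound.} Minkowski's inequality applied to $d_1$ gives $\sigma_{IMCV}\le\sqrt v+\sqrt{2e}$. By \eqref{var} and \eqref{hell},
\[
v\le8\iint(\Delta\sqrt w)^2f(x)^2q(x)q(y)\,dx\,dy=8\,\E_q\big[\{(\sqrt w-1)^2+\sqrt w\,H^2\}f^2\big].
\]
We claim that $(\sqrt s-1)^2+\sqrt s\,H^2\le(s-1)^2+2sH^2$. For $s\ge1/4$ this holds term by term. For $s<1/4$ it follows from $H^2\le2$ and $(\sqrt s-1)^2+2(\sqrt s-2s)=1-3s\le(s-1)^2$. Hence $v\le16\cD$.

To bound $e$, let $\rho(x)=\int\alpha(x,y)q(y)\,dy$. By \eqref{mb}, $\rho(x)\ge(1-\delta)/(w_x\vee1)$. Since $\E_q[wf]=0$,
\[
Pf(x)=\{1-\rho(x)\}f(x)+\int\Big(\frac{w_y}{w_x\vee w_y}-\frac{w_y}{w_x\vee1}\Big)f(y)q(y)\,dy .
\]
The factor in parentheses has modulus at most $|w_y-1|/(w_x\vee1)$. Therefore
\[
(w\vee1)|Pf|\le|Z|+\delta|f|+\Vert Z\Vert .
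\]
So the norm of $(w\vee1)Pf$ in $\cH$ is at most $2\Vert Z\Vert+H\sigma_F\le\sqrt{5\cD}$. By \eqref{weak}, $e=\E_q[(w\wedge1)(p-c)(w\vee1)Pf]$ for every constant $c$. Cauchy--Schwarz and \eqref{poinc} now give $e\le5\cD/(1-\delta)$. Using \eqref{acc}, we conclude that
\[
\sigma^2_{IMCV}\le(4+\sqrt{10})^2\,\cD/\bar\alpha\le52\,\cD/\bar\alpha .
\]

\noindent\emph{Lower bound.} We first show that
\begin{equation}\label{rank}
\av{m\,\sgn(\Delta w)\,\Delta p}^2\le\tfrac23\av{m}\,e .
\end{equation}
Let $\lambda$ be a probability measure with $p\in L^2(\lambda)$, and put $\tau(x)=\int\sgn(w_x-w_y)\lambda(dy)$. For any three real numbers, the sum of $\sgn(s_1-s_2)\,\sgn(s_1-s_3)$ over the three cyclic permutations is at most $1$. Hence $\E_\lambda[\tau^2]\le1/3$. Also $\E_\lambda[\tau]=0$, so
\[
\Big|\frac12\iint\sgn(\Delta w)\Delta p\,d\lambda\,d\lambda\Big|=|\E_\lambda[\tau p]|\le\{\Var_\lambda(p)/3\}^{1/2}.
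\]
Apply this to the law $\lambda_s$ of $q$ conditioned on $\{w>s\}$, and write $q_s=q(w>s)$. We have $m=\int_0^\infty\I(w_x>s)\I(w_y>s)\,ds$. So $\int q_s^2\,ds=2\av m$ and $\int q_s^2\,\Var_{\lambda_s}(p)\,ds=e$. Multiplying the last display by $q_s^2$, integrating in $s$ and using Cauchy--Schwarz gives \eqref{rank}.

Let $B=\{(x,y):w_y<w_x\}$ and $\beta=(\pi\otimes q)(B^c)$. Then $\beta\ge\av m=\bar\alpha/2$. On $B^c$ we have $\alpha=1$ and $\psi=\E_q[f]$. Thus $v=v_1+v_2$, with $v_1=\E_{\pi\otimes q}[\psi^2;B]$ and $v_2=\beta(\E_q[f])^2$. Also
\[
\av{mr\Delta f\Delta p}=\E_{\pi\otimes q}[\psi\alpha\Delta p]=\E_{\pi\otimes q}[\psi\alpha\Delta p;B]-\E_q[f]\,\av{m\,\sgn(\Delta w)\Delta p}.
\]
We have $\E_{\pi\otimes q}[\alpha^2(\Delta p)^2;B]\le e$. By this and \eqref{rank}, the right side has modulus at most
\[
\sqrt e\,\big(\sqrt{v_1}+\sqrt{2v_2/3}\big)\le\sqrt{5ve/3}.
\]
Then \eqref{var} gives $\sigma^2_{IMCV}\ge v+2e-2\sqrt{5ve/3}\ge v/6$.

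Let $v_0=\av{Mr^2(\Delta f)^2}$. This is the second moment under $\pi\otimes q$ of $(1-\alpha)\Delta f$, which vanishes off $B$ and has mean $-\E_q[f]$. Hence $(\E_q[f])^2\le(1-\beta)v_0$, so $v\ge\beta v_0$ and
\begin{equation}\label{v0}
v_0\le12\,\sigma^2_{IMCV}/\bar\alpha .
\end{equation}
For $g$ and $h$ centred under $q$,
\[
\av{(\Delta g)^2(\Delta h)^2}=\E_q[g^2h^2]+\E_q[g^2]\,\E_q[h^2]+2(\E_q[gh])^2 .
\]
With \eqref{hell} and $\Var_q(\sqrt w)=1-(1-H^2/2)^2\ge H^2/2$, this gives $v_0\ge H^2\Var_q(f)/2$. Moreover,
\[
\sigma_F^2=\Var_q(f)+\Cov_q(Z,f)\le\tfrac32\Var_q(f)+\tfrac12\Var_q(Z).
\]
Since $H^2\le2$, it follows that $H^2\sigma_F^2\le3v_0+\Var_q(Z)$. Also $\Vert Z\Vert^2=\Var_q(Z)+(\E_q[f])^2\le\Var_q(Z)+v_0$. Finally, $\Var_q(Z)\le\sigma_V^2\le\sigma^2_{IMCV}$ by Theorem \ref{main}. With \eqref{v0} we obtain
\[
\cD\le4v_0+2\Var_q(Z)\le50\,\sigma^2_{IMCV}/\bar\alpha .
\]
This completes the proof. \qed

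\begin{proof}[Proof of Corollary \ref{seq}]
If $\KL(q\Vert\pi)\to0$, then $H\to0$ and $\bar\alpha\to1$. Part 1 follows from Theorem \ref{order}.

For part 2, choose $c>0$ with $\pi(|f|\ge c)>0$. For small $t>0$ choose $A\subset\{|f|\ge c\}$ with $\pi(A)=t$. Let $q=\pi/w$, where $w=t^{-2}$ on $A$ and $w=(1-t)/(1-t^3)$ elsewhere. Then $q$ is a density and (A1) holds. We have $\KL(q\Vert\pi)\le-\log(1-t)$ and $\KL(\pi\Vert q)\le2t\log(1/t)$, while $\cD\ge c^2t^3(t^{-2}-1)^2$. Let $t\to0$ and apply Theorem \ref{order}.
\end{proof}

\subsection{Proof of Theorem \ref{kl}}\label{pkl}
\emph{Upper bounds.} Let $\pi$, $q$ and $F$ be admissible in the definition of $S_k(b,\epsilon)$. Then (A1) and (A2) hold. By Minkowski's inequality,
\[
\E_q[V(w)f^2]^{1/2}\le\E_q[V(w)F^2]^{1/2}+|\E_\pi[F]|\,(2\chi^2)^{1/2}.
\]
Since $(\E_\pi[F])^2+\sigma_F^2\le1$, the upper bound in \eqref{two} gives
\begin{equation}\label{unc}
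\sigma_{IMCV}\le\E_q[V(w)F^2]^{1/2}+(2\chi^2)^{1/2}.
\end{equation}
Let $\eta=\E_q[\Gamma(w)]$. From $\phi(s)=\int_1^s(u-1)u^{-1}du$ we get $\Gamma\le2\phi$, and $\E_q[\phi(w)]=\KL(q\Vert\pi)\le\epsilon$. Also $\Gamma(s)\le|s-1|$, so $\eta\le2\delta\le2(1-1/b)$. Hence
\[
\eta\le2t,\qquad\chi^2\le b\min(\eta,1)\le b\,\eta^{1-1/k}.
\]
For $k<\infty$ and $0\le s\le b$ we have $\Gamma(s)(s\vee1)^k\le1+(b^k-1)s$. Indeed, the left side is at most $1$ if $s\le1$, and at most $(1-1/b)b^ks$ if $s\ge1$. H\"older's inequality gives
\[
\E_q[(w-1)^2F^2]\le\eta^{1-1/k}\,\E_q[\Gamma(w)(w\vee1)^k|F|^{2k}]^{1/k}\le b\,\eta^{1-1/k}.
\]
For $k=\infty$ the same final bound follows from $\chi^2\le b\eta$. So each term on the right of \eqref{unc} is at most $\{2b(2t)^{1-1/k}\}^{1/2}$. This proves the upper bound in part 1.

For $1<k<\infty$ we have $V=\phi^{1-1/k}G_k^{1/k}$ on $(0,b]$, and $w>0$ $q$-a.e.\ because the divergence is finite. H\"older's inequality gives
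\[
\E_q[V(w)F^2]\le\epsilon^{1-1/k}\,\E_q[G_k(w)|F|^{2k}]^{1/k}.
\]
The image of the measure $|F|^{2k}q$ under $w$ has mass at most $1$ and first moment at most $1$. Placing the missing mass at $0$ shows that the last factor is at most $A_k(b)$. Together with $2\chi^2\le4b\epsilon$ and \eqref{unc}, this proves the inequality in part 2.

\medskip\noindent\emph{Lower bounds.} In each example below, $w$ is constant off the sets described, with its value fixed by $\E_q[w]=1$. In each example $\E_\pi[F]=\E_q[F]=0$, so Theorem \ref{main} gives
\[
\sigma^2_{IMCV}\ge\E_q[V(w)F^2]\ge\E_q[(w-1)^2F^2].
\]

Suppose $b\ge2$. Let $w=b$ and $F=\pm(t/2)^{-1/(2k)}$ on a set of $q$-mass $t/(2b)$. Elsewhere $1-t/2\le w\le1$. So $\KL(q\Vert\pi)\le-\log(1-t/2)\le t$ and $\Vert F\Vert_{2k}=1$. The variance is at least $b^{-1}(b-1)^2(t/2)^{1-1/k}\ge bt^{1-1/k}/8$.

Suppose $b<2$. Let $w=1/2$ and $F=\pm t^{-1/(2k)}$ on a set of $q$-mass $t$. Elsewhere $1\le w\le1/(1-t)\le b$. So $\KL(q\Vert\pi)\le t\log2$ and $\Vert F\Vert_{2k}=1$. The variance is at least $t^{1-1/k}/4\ge bt^{1-1/k}/8$. This completes part 1.

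For the limit in part 2, round a nearly optimal $T$ down to a fine grid and discard the values $0$ and $1$. Since $G_k$ is continuous, we obtain finitely many $s_i\in(0,b]\setminus\{1\}$ and $\tau_i>0$ such that
\[
\sum_i\tau_i\le1,\qquad\sum_i\tau_is_i\le1,
\]
and $\gamma=\sum_i\tau_iG_k(s_i)$ is as close to $A_k(b)^k$ as we wish. For small $\epsilon'>0$ take disjoint sets of $q$-mass
\[
q_i=\frac{\epsilon'\,\tau_i\,G_k(s_i)}{\gamma\,\phi(s_i)} .
\]
On the $i$-th set let $w=s_i$ and $F=\pm(\tau_i/q_i)^{1/(2k)}$. Then $\Vert F\Vert_{2k}\le1$. Elsewhere $w=1+O(\epsilon')$, so $w^\star\le b$ for small $\epsilon'$, and $\KL(q\Vert\pi)=\epsilon'+O(\epsilon'^2)$. Finally,
\[
\E_q[V(w)F^2]=\sum_iV(s_i)\,q_i^{1-1/k}\tau_i^{1/k}=\gamma^{1/k}(\epsilon')^{1-1/k}.
\]
We may choose $\epsilon'=\epsilon\{1-o(1)\}$ so that the divergence is at most $\epsilon$. Hence $\liminf_{\epsilon\downarrow0}S_k(b,\epsilon)/\epsilon^{1-1/k}\ge\gamma^{1/k}$, and the limit follows.

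It remains to find the growth of $A_k(b)$. Taking $T=b$ with probability $1/b$, and $T=0$ otherwise, gives the first inequality in
\[
\frac{G_k(b)}b\le A_k(b)^k\le\max_{0\le s\le1}G_k(s)+\max_{1\le s\le b}\frac{G_k(s)}s ,
\]
and the second follows from $\E[T]\le1$. Since $G_k(s)/s\sim(2s)^k$ as $s\to\infty$, we get $A_k(b)\sim2b$. \qed

\end{document}
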